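\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\ind}{_{\mathrm{ind}}}
\newcommand{\tv}{_{\mathrm{TV}}}
\newcommand{\brend}{\hfill$\triangleleft$}
\DeclareMathOperator*{\ave}{ave}

\title{Asymptotic sufficiency of pattern frequencies}
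\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many rank tests of independence use only the frequencies of short patterns in
the permutation generated by the sample. Length four is enough for consistency,
but the known tests of this type are efficient in a few directions only. We
determine the order of the pattern length from which on no information is lost.
For sample size $n$, patterns of length $O(\log n)$ determine the whole
permutation with probability tending to~1, uniformly over all copulas. For
copulas with a bounded density, and thus for almost all permutations, length
$(4+o(1))\log n/\log\log n$ suffices. The previous bound, which holds for every
permutation, is $O(\sqrt{n\log n})$. It follows that pattern frequencies are
asymptotically equivalent to the ranks in the sense of Le Cam, and that every
rank test has a pattern-based version with no larger level and, uniformly, the
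same asymptotic power. Both orders are optimal. In particular, for length
$(1-\epsilon)\log n/\log\log n$ there are local alternatives to independence
against which a linear rank test is asymptotically most powerful, while all
pattern-based tests are asymptotically powerless.
\end{abstract}

\section{Introduction}\label{sec:intro}

Rank tests are the standard way to look for dependence between two variables
whose marginal distributions are unknown. Several of the best known among them,
including those of Kendall and Hoeffding, inspect small subsamples and record
how often each order type, or pattern, turns up. The same counts are a basic
object in discrete mathematics. There they define the convergence of
permutations to permutons~\cite{Hopp}, and the consistency of a test reappears
as quasirandomness~\cite{KP,Chan}.

How long should the patterns be? If only consistency is required then the
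answer is four. Baringhaus and Gr\"ubel~\cite{BG1} recently went on to
efficiency. They compared six consistent tests of length four and found that
none of these dominates the others. In~\cite{BG2} they let the length grow with
the sample size and liken its choice to that of a bandwidth. This raises the
question of the length at which pattern-based procedures become as good as
unrestricted rank procedures. We answer this question up to a constant factor.

To be precise, let $Z_i=(X_i,Y_i)$, $i\ge1$, be independent and identically
distributed, with continuous marginals. We may assume that the marginals are
uniform on $[0,1]$, so that the distribution function $C$ of $Z_i$ belongs to
the set $\cC$ of copulas. We write $C\ind$ for the independence copula and
$\cC_M$ for the set of copulas with a density bounded by $M$. Sorting
$Z_1,\ldots,Z_n$ by their first coordinates and listing the ranks of the second
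gives a random element $\Pi_n$ of the set $\bS_n$ of permutations of
$[n]=\{1,\ldots,n\}$. A \emph{rank test} is a function of $\Pi_n$ with values
in $[0,1]$. For $\pi\in\bS_n$ and $A\subset[n]$ let $\pi_A\in\bS_{\#A}$ be the
permutation that is order isomorphic to $(\pi_i)_{i\in A}$, and let
$N(\sigma,\pi)$ be the number of sets $A$ with $\pi_A=\sigma$. The
\emph{$k$-profile} of $\pi$ is the vector
\[
  \bfN_k(\pi):=\bigl(N(\sigma,\pi)\bigr)_{0\le|\sigma|\le k},
\]
where $|\sigma|$ is the length of $\sigma$. For given $n\ge k$ it is equivalent
to the vector of relative frequencies of the patterns of length exactly $k$. A
test is \emph{based on patterns of length $k$} if it is a function of
$\bfN_k(\Pi_n)$. We call $\pi\in\bS_n$ \emph{$k$-determined} if no other
element of $\bS_n$ has the same $k$-profile, and we put
\[
  \rho_n(k,C):=P_C(\Pi_n\text{ is not $k$-determined}),\qquad
  \ell_n:=\frac{\log n}{\log\log n}.
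\]

Hoeffding~\cite{Hoeffding} obtained a consistent test from patterns of length
five. Yanagimoto~\cite{Yana}, Kr\'al' and Pikhurko~\cite{KP}, and Bergsma and
Dassios~\cite{BD} showed that length four characterizes independence, and
further characterizations were found in~\cite{Chan,CDN}. These results concern
the identification of one copula from pattern probabilities. The identification
of a finite permutation from its pattern counts is a reconstruction problem, in
the tradition of the corresponding problem for words~\cite{KR,DS}. Beniamini,
Lavee and Linial~\cite{BLL} showed that, up to logarithmic factors, the
$k$-profile fixes $k^2/n$ entries of the permutation matrix. Ma, Zhong and
Zhang~\cite{MZZ} proved that the smallest $k$ for which all elements of $\bS_n$
are $k$-determined lies between $\exp(\Omega(\sqrt{\log n}))$ and
$O(\sqrt{n\log n})$. We know of no earlier upper bound of smaller order for
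random permutations.

Our main result, Theorem~\ref{thm:all}, states that
\[
  \rho_n(k,C)\,\le\,16\,n^{5/2}\,2^{-k/3000}
  \quad\text{for all $n$, $k$ and all }C\in\cC .
\]
No regularity is needed, and the copula may depend on $n$. By the lower bound
in~\cite{MZZ} there are permutations that are not determined by patterns of
logarithmic length, but no copula can make them likely. For bounded densities,
and in particular under independence, the critical length lies between
$(1-\epsilon)\ell_n$ and $(4+\epsilon)\ell_n$ (Theorem~\ref{thm:bounded}).

As a consequence, patterns of length $O(\log n)$ reproduce the power function
of any rank test, uniformly over all alternatives (Corollary~\ref{cor:tests}).
We also show that the failure of reconstruction for shorter patterns has a
statistical cost (Theorem~\ref{thm:short}). Taken together, the length at which
pattern frequencies become asymptotically sufficient is of exact order $\log n$
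for $\cC$, and of exact order $\ell_n$ for $\cC_M$ (Theorem~\ref{thm:lecam}).

Section~\ref{sec:basics} provides the algebraic tools. The reconstruction
results are proved in Section~\ref{sec:rec}, and their statistical counterparts
in Section~\ref{sec:eff}. Section~\ref{sec:impl} comments on computation and on
what remains open.

\section{Notation and background}\label{sec:basics}

We treat four topics in turn. The degree of a polynomial is its total degree,
intervals of positions consist of integers, and $\cL_C$ denotes distributions
under $C$.

\subsection{Pattern statistics}\label{subsec:pattern}

Let $\cA_k$ be the linear span of the functions $N(\sigma,\cdot)$,
$|\sigma|\le k$, on the set of all finite permutations. Call
$h(\pi;i_1,\ldots,i_j)$ an \emph{order function} if it depends only on which of
the relations $<,=,>$ hold among $i_1,\ldots,i_j$ and among
$\pi_{i_1},\ldots,\pi_{i_j}$. The sum of $h$ over all $j$-tuples of positions
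belongs to $\cA_j$, as is seen by grouping the tuples according to the set of
their entries.

We also need statistics with a distinguished position. Let $\cR_m$ be the span
of the functions
\[
  f(\pi,t)=\sum_{i_1,\ldots,i_j}h(\pi;t,i_1,\ldots,i_j),\qquad 0\le j\le m,
\]
with $h$ an order function. Then $\cR_m\cR_l\subset\cR_{m+l}$, and
$\sum_tf(\cdot,t)\in\cA_{m+1}$ for $f\in\cR_m$. The functions
$t=\sum_i1(i\le t)$ and $\pi_t=\sum_i1(\pi_i\le\pi_t)$ belong to $\cR_1$, and
$(\pi,t)\mapsto F(\pi_{[t]})$ belongs to $\cR_m$ if $F\in\cA_m$.

The fact that polynomials in the ranks are pattern statistics also
underlies~\cite{BLL}. The following criterion uses a sum of squares, a device
that is familiar from moment problems and from quasirandomness~\cite{KP,Chan}.

\begin{lemma}\label{lem:crit1}
Let $\pi\in\bS_n$. If $\{f(\pi,\cdot):f\in\cR_m\}=\bR^n$ then $\pi$ is
$(2m+3)$-determined.
\end{lemma}

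\begin{proof}
Let $\pi'\in\bS_n$ have the same $(2m+3)$-profile as $\pi$. Fix $s\in[n]$, put
$y=\pi_s$, and choose $f\in\cR_m$ such that $f(\pi,\cdot)$ is the indicator of
$\{s\}$. The two sums
\[
  \sum_tf(\pi',t)^2,\qquad \sum_tf(\pi',t)^2\bigl((t-s)^2+(\pi'_t-y)^2\bigr)
\]
are values of elements of $\cA_{2m+3}$. They therefore equal the corresponding
values for $\pi$, which are $1$ and $0$. Hence $\pi'_s=y$.
\end{proof}

\subsection{Sequential ranks and iterated sums}\label{subsec:iter}

A permutation $\pi$ is determined by its sequential ranks
$r_i(\pi)=\#\{j\le i:\pi_j\le\pi_i\}$. We study these through iterated sums;
see~\cite{DET} for the general theory. For a real sequence $u$ and a finite,
possibly empty, word $\alpha=(a_1,b_1)\cdots(a_d,b_d)$ of pairs of non-negative
integers let
\[
  S_\alpha(u;s,t):=\sum_{s<i_1<\cdots<i_d\le t}\ \prod_{l=1}^d
  i_l^{a_l}u_{i_l}^{b_l},\qquad |\alpha|:=\sum_{l=1}^d(1+a_l+b_l),
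\]
with $S_\emptyset=1$, and let
$\bfS_m(u;s,t):=(S_\alpha(u;s,t))_{|\alpha|\le m}$. Each factor $i$ or
$r_i(\pi)$ is the sum of an order function over one further index. Thus
\begin{equation}\label{eq:embed}
  \bfN_k(\pi)\ \text{ determines }\ \bfS_k(r(\pi);0,|\pi|).
\end{equation}

The vectors indexed by $\{\alpha:|\alpha|\le m\}$ form an associative algebra
under $(xy)_\alpha=\sum_{\beta\gamma=\alpha}x_\beta y_\gamma$, in which every
$x$ with $x_\emptyset=1$ is invertible. Splitting the range of summation gives
Chen's identity
\begin{equation}\label{eq:chen}
  \bfS_m(u;0,t)=\bfS_m(u;0,s)\,\bfS_m(u;s,t),\qquad 0\le s\le t.
\end{equation}
Let $\cB_m$ be the span of the functions $(u,t)\mapsto S_\alpha(u;0,t)$,
$|\alpha|\le m$. Sorting the summation indices shows that
$\cB_m\cB_l\subset\cB_{m+l}$. It also shows that
$\sum_{i\le t}F(u,i)Q(i,u_i)$ belongs to $\cB_{m+l+1}$ if $F\in\cB_m$ and $Q$
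is a polynomial of degree $l$.

By a \emph{run} of $u$ we mean an interval on which $u_i$ or $u_i-i$ is
constant. We say that the position $t$ is \emph{$(m,b)$-exposed} if there is an
$s$ with $0\le s<t$ such that $(s,t]$ is a union of at most $b$ runs and
\begin{equation}\label{eq:exposed}
  \bfS_m(u;0,t)\notin\operatorname{span}\{\bfS_m(u;0,i):1\le i\le s\}.
\end{equation}
For $s=0$ the latter condition always holds.

\begin{lemma}\label{lem:crit2}
If all positions of $r(\pi)$ are $(m,b)$-exposed then $\pi$ is
$(2m+6b+5)$-determined.
\end{lemma}

\begin{proof}
Let $u=r(\pi)$, $n=|\pi|$ and $k=2m+6b+5$. In view of~\eqref{eq:embed} it is
enough to exclude a sequence $v\ne u$ of length $n$ with
$\bfS_k(v;0,n)=\bfS_k(u;0,n)$. Suppose that $v$ is such a sequence and let $t$
be the last position with $v_t\ne u_t$. By~\eqref{eq:chen} the common final
part cancels, so that
\begin{equation}\label{eq:same}
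  \bfS_k(v;0,t)=\bfS_k(u;0,t).
\end{equation}
With $s$ as in~\eqref{eq:exposed} there is an $F_0\in\cB_m$ with
$F_0(u,t)\ne0$ and $F_0(u,i)=0$ for $1\le i\le s$.

For each of the runs in $(s,t]$ the points $(i,u_i)$ lie on a line
$\{g=0\}$ of slope $0$ or $1$, with $g$ affine. If this line passes through
$(t,u_t)$ then
\[
  Q(x,y):=(y-u_t)(y-u_t-x+t)
\]
vanishes on it. Otherwise $G(u,i):=\sum_{j\le i}g(j,u_j)^2$ has a constant
value $\kappa$ on the run, and $G(u,t)>\kappa$. Multiplying $F_0$ by
$G-\kappa\in\cB_3$ for each run of the second kind, we obtain
$F\in\cB_{m+3b}$ with $F(u,t)\ne0$ and $F(u,i)Q(i,u_i)=0$ for $1\le i\le t$.
Now~\eqref{eq:same} gives $F(v,t)=F(u,t)$ and
\[
  0=\sum_{i\le t}F(v,i)^2Q(i,v_i)^2\ge F(v,t)^2(v_t-u_t)^4>0,
\]
a contradiction.
\end{proof}

\subsection{Interpolation}\label{subsec:interp}

Increasing tuples from a finite set can be separated by polynomials of small
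degree.

\begin{lemma}\label{lem:interp}
Let $T\subset\bR$ be finite and $0\le d\le\#T$. Every real function on the
strictly increasing $d$-tuples from $T$ is the restriction of a polynomial of
degree at most $\#T-d$.
\end{lemma}

\begin{proof}
For such a tuple $j=(j_1,\ldots,j_d)$, and with $j_0=-\infty$, let
\[
  Q_j(x)=\prod_{l=1}^d\ \prod_{a\in T,\ j_{l-1}<a<j_l}(x_l-a).
\]
This has degree at most $\#T-d$, it is non-zero at $j$, and it vanishes at all
lexicographically smaller tuples. The evaluation matrix is therefore triangular
and invertible.
\end{proof}

\subsection{Comparison of experiments}\label{subsec:exp}

Let $\|P-Q\|\tv=\sup_A|P(A)-Q(A)|$. For $\cD\subset\cC$ we measure the loss
caused by passing to the profile by
\[
  \Delta_n(k,\cD):=\inf_{\Gamma}\,\sup_{C\in\cD}
  \bigl\|\cL_C(\Pi_n)-\Gamma\cL_C(\bfN_k(\Pi_n))\bigr\|\tv,
\]
where $\Gamma$ runs through the Markov kernels from profiles to permutations.
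As the profile is a function of $\Pi_n$, this is Le Cam's distance between the
two experiments~\cite{LeCam}. Asymptotic sufficiency means that it tends
to~$0$. For all $C,C'\in\cD$ we have
\begin{gather}
  \Delta_n(k,\cD)\le\sup_{C''\in\cD}\rho_n(k,C''),\label{eq:upper}\\
  2\Delta_n(k,\cD)\ge\|\cL_C(\Pi_n)-\cL_{C'}(\Pi_n)\|\tv
  -\|\cL_C(\bfN_k(\Pi_n))-\cL_{C'}(\bfN_k(\Pi_n))\|\tv.\label{eq:lower}
\end{gather}
For~\eqref{eq:upper} let $\Gamma$ select any permutation with the given
profile. The bound~\eqref{eq:lower} follows from the triangle inequality, since
Markov kernels contract total variation.

\section{Recovering the permutation}\label{sec:rec}

This section leads to Theorems~\ref{thm:bounded} and~\ref{thm:all}. In both
cases we read the permutation from left to right and show that the count vector
of an initial segment is unlikely to lie in the span of the count vectors of
sufficiently shorter initial segments. This span has dimension at most $n$. It
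is thus enough to resample the end of the segment in a way that produces many
more than $n$ linearly independent vectors. Arguments of this type are standard
for the rank of random matrices; see~\cite{Odlyzko}. If there is a bounded
density then we can rearrange the last few entries. In general such
rearrangements may have probability zero, and we instead exchange observations
with unused ones from a sample of twice the size.

\subsection{Bounded densities}\label{subsec:bounded}

\begin{proposition}\label{prop:rearr}
Let $|\pi|\ge L$. The $L!$ permutations that arise from $\pi$ by rearranging
its last $L$ entries have linearly independent $L$-profiles.
\end{proposition}

\begin{proof}
Let $T$ be the set of values of these entries. For an ordering $w$ of $T$ let
$\pi^w$ be the corresponding permutation, and suppose that
$\sum_wc_w\bfN_L(\pi^w)=0$. For an ordering $v$ of a subset $J\subset T$ let
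$c(v)$ be the sum of the $c_w$ over all $w$ that induce $v$ on $J$. We show by
induction on $d=\#J$ that $c(v)=0$. The case $d=L$ is the assertion, and the
case $d=0$ follows from the component of the empty pattern.

Let $1\le d\le L$ and $\sigma\in\bS_d$, and let $Q$ be a polynomial in $d$
variables of degree at most $L-d$. Define $F(\tau)$ as the sum of
$Q(y_1,\ldots,y_d)$ over all values $y_1<\cdots<y_d$ that form the pattern
$\sigma$ in $\tau$. By Section~\ref{subsec:pattern} we have $F\in\cA_L$, hence
$\sum_wc_wF(\pi^w)=0$. If a set $Y$ of $d$ values is not contained in $T$ then
its pattern in $\pi^w$ depends only on the ordering induced on $Y\cap T$, which
has fewer than $d$ elements. By the induction hypothesis such sets do not
contribute. What remains is
\[
  \sum_{J\subset T,\ \#J=d}Q(J)\,c(J^\sigma)=0,
\]
where $Q(J)$ is the value at the increasing arrangement of $J$, and $J^\sigma$
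is the ordering of $J$ with pattern $\sigma$. Lemma~\ref{lem:interp} now gives
$c(J^\sigma)=0$ for all $J$.
\end{proof}

The rearranged positions must also be separated from each other. This can
usually be done with a much smaller degree.

\begin{lemma}\label{lem:near}
Let $W\subset[n]$ have at most $L$ elements and maximum $t$, and let
$D=\lceil\sqrt{2L}\,\rceil$. For all but at most $2^LD^Dn^{\#W-D}$ vectors
$y\in[n]^W$ there is a polynomial $Q$ of degree at most $2D$ with
$Q(t,y_t)\ne0$ and $Q(s,y_s)=0$ for all $s\in W\setminus\{t\}$.
\end{lemma}

\begin{proof}
Let $e_s$ denote evaluation at $(s,y_s)$ on the bivariate polynomials of degree
at most $D$. Call $s\in W$ exceptional if $e_s$ is in the span of the $e_{s'}$
with $s'\in W$, $s'<s$. As the space has dimension greater than $L$, some
polynomial $R\ne0$ in it vanishes at these earlier points. After dividing by a
power of $x-s$ we have $R(s,\cdot)\not\equiv0$. Given the earlier coordinates,
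at most $D$ values of $y_s$ therefore make $s$ exceptional. Hence at most
$2^LD^Dn^{\#W-D}$ vectors have $D$ or more exceptional indices.

Suppose that there are fewer than $D$. The $e_s$ with $s<t$ not exceptional are
linearly independent, and $e_t\ne0$. After removing at most one of them, $e_t$
is not in the span of the others. We thus find a polynomial of degree at most
$D$ that is non-zero at $(t,y_t)$ and at no more than $D$ further points
$(s,y_s)$. Multiply it by $x-s$ for each of these.
\end{proof}

\begin{theorem}\label{thm:bounded}
Let $M\ge1$ and $0<\epsilon<1$.

\emph{(a)} If $k_n\ge(4+\epsilon)\ell_n$ then
$\sup_{C\in\cC_M}\rho_n(k_n,C)\to0$.

\emph{(b)} If $k_n\le(1-\epsilon)\ell_n$ then
$\inf_{C\in\cC_M}\rho_n(k_n,C)\to1$.
\end{theorem}

\begin{proof}
(a) Let $L=\lceil(2+\epsilon/3)\ell_n\rceil$ and $D=\lceil\sqrt{2L}\,\rceil$,
so that $L!=n^{2+\epsilon/3+o(1)}$ and $M^L=n^{o(1)}$. Write $\Pi=\Pi_n$, and
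let $V_1,\ldots,V_n$ be the $Y$-values in the order of increasing $X$-values.
Given the $X$-values, the $V_i$ are independent with densities bounded by $M$.
All estimates below are uniform in $C\in\cC_M$.

For $t>L$ consider the event
\begin{equation}\label{eq:far}
  \bfN_L(\Pi_{[t]})\in\operatorname{span}\{\bfN_L(\Pi_{[s]}):1\le s\le t-L\}.
\end{equation}
Condition on the $X$-values and on $V_1,\ldots,V_{t-L}$, which fixes the span.
If $V_{t-L+1},\ldots,V_t$ were uniformly distributed then, given the set of
their values, all $L!$ orderings would be equally likely. By
Proposition~\ref{prop:rearr} at most $n$ of them satisfy~\eqref{eq:far}. The
actual probability is thus at most $M^Ln/L!=o(1/n)$. With probability tending
to~1 we therefore have, for each $t\in[n]$, an $F_t\in\cA_L$ that is non-zero
at $\Pi_{[t]}$ and vanishes at $\Pi_{[s]}$ for $1\le s\le t-L$. For $t\le L$ we
take $F_t=1$.

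Next let $W=(t-L,t]\cap[n]$ and $\gamma=(\log n)^2/n$. Let $G_t$ be the event
that the $V_i$, $i\notin W$, cut $[0,1]$ into gaps of length at most $\gamma$.
All $G_t$ hold if each interval $[j\gamma/2,(j+1)\gamma/2]\subset[0,1]$
contains more than $L$ of the $Y$-values. By Chernoff's bound this has
probability tending to~1. The vector $(\Pi_s)_{s\in W}$ specifies the gap that
contains $V_s$ for each $s\in W$. Given the $X$-values and the $V_i$,
$i\notin W$, each of its possible values thus has probability at most
$(M\gamma)^{\#W}$ on $G_t$. The probability that $G_t$ holds and this vector is
one of the exceptions in Lemma~\ref{lem:near} is at most
\[
  \bigl(2M(\log n)^2\bigr)^L(D/n)^D=n^{O(1)}(D/n)^D=o(1/n).
\]
With probability tending to~1 the lemma therefore provides a polynomial $Q_t$
for each $t$.

The function $f_t(\pi,s)=F_t(\pi_{[s]})Q_t(s,\pi_s)$ belongs to $\cR_{L+2D}$.
It satisfies $f_t(\Pi,s)=0$ for $s<t$ and $f_t(\Pi,t)\ne0$. The vectors
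$f_t(\Pi,\cdot)$ hence span $\bR^n$, and $\Pi$ is $(2L+4D+3)$-determined by
Lemma~\ref{lem:crit1}. For large $n$ we have $2L+4D+3\le k_n$.

(b) For $k=k_n$ the number of $k$-profiles of elements of $\bS_n$ is at most
\begin{equation}\label{eq:count}
  (n^k+1)^{k!}\le\exp\bigl(n^{1-\epsilon+o(1)}\bigr),
\end{equation}
and each permutation has probability at most $M^n/n!$.
\end{proof}

\subsection{Arbitrary copulas}\label{subsec:all}

For a general copula the permutation may contain long stretches without any
randomness. These become invisible on passing to the second differences
\[
  \delta_i(u):=u_i-2u_{i-1}+u_{i-2}
\]
of its sequential ranks. The next lemma, a summation by parts in several
variables, shows that products of second differences can be read off from
iterated sums. The cost does not depend on the length of the stretches.

\begin{lemma}\label{lem:parts}
Let $0\le s<t$ and $T\subset[s+3,t]$. Let $\cU$ be a set of sequences of length
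$t$ that agree on $[s]$ and satisfy $\delta_i(u)=0$ for all
$i\in[s+3,t]\setminus T$. Let $J\subset T$ consist of $d$ elements with mutual
distances at least~$3$. Then there is an $F\in\cB_{\#T+3d+4}$ such that
\[
  F(u,t)=\prod_{j\in J}\delta_j(u)\quad\text{for all }u\in\cU.
\]
\end{lemma}

\begin{proof}
We may assume that $d\ge1$. For $x\in\bZ^d$ put $x_0=s$ and $x_{d+1}=t+3$, and
let
\[
  \Omega=\{x\in\bZ^d:x_{l+1}-x_l\ge3\text{ for }0\le l\le d\},\qquad
  R_0(x)=\prod_{l=0}^d\ \prod_{a=-1}^2(x_{l+1}-x_l-a).
\]
Viewed as an increasing tuple, $J$ lies in $\Omega$, and $R_0(J)\ne0$. By
Lemma~\ref{lem:interp} there is a polynomial multiple $R$ of $R_0$, of degree
at most $4(d+1)+\#T-d$, that equals $1$ at $J$ and $0$ at all other increasing
$d$-tuples from $T$. For $e\in\{0,1,2\}^d$ let
$c_e=\prod_l(-1)^{e_l}\binom2{e_l}$. Then, for $u\in\cU$,
\[
  \prod_{j\in J}\delta_j(u)=\sum_{x\in\Omega}R(x)\prod_{l=1}^d\delta_{x_l}(u)
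  =\sum_{s<i_1<\cdots<i_d\le t}
   \Bigl(\sum_ec_eR(i+e)1_\Omega(i+e)\Bigr)\prod_{l=1}^du_{i_l},
\]
because $i+e\in\Omega$ implies $s<i_1<\cdots<i_d\le t$. For $i$ in this range
and $x=i+e$ we have $x_{l+1}-x_l\ge-1$ for $0\le l\le d$. Thus $x\in\Omega$ or
$R_0(x)=0$, and the indicator may be omitted. The inner sum is then the result
of taking a second difference of $R$ in each variable, so it is a polynomial in
$i$ of degree at most $\#T+d+4$. The right hand side is therefore a linear
function of $\bfS_m(u;s,t)$ with $m=\#T+3d+4$. Finally,
$\bfS_m(u;s,t)=\bfS_m(u;0,s)^{-1}\bfS_m(u;0,t)$ by~\eqref{eq:chen}, and the
first factor is the same for all $u\in\cU$.
\end{proof}

We now fix a permutation $\tau$ and an interval $I$ of its positions. A
\emph{switch} of $I$ is a triple $(a,a+1,o)$ of positions such that
$a,a+1\in I$, the value $\tau_o$ lies between $\tau_a$ and $\tau_{a+1}$, and
either $o<a$ or $o=a+2\in I$. Switches are disjoint if they have no position in
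common. An interval is \emph{plain} if $\tau$ is monotone on it and no entry to
its left has a value between its first and last value. For a plain interval $K$
and any set $A$, the entries of $\tau_A$ that come from $K$ form a run of
$r(\tau_A)$. Indeed, their sequential ranks increase in steps of one if $\tau$
increases on $K$, and they are constant if it decreases.

\begin{lemma}\label{lem:switch}
Let $H$ be the set of positions in a maximal family of $g$ disjoint switches of
$I$. Then $I$ has a partition into at most $12g+3$ plain intervals in which all
elements of $H\cap I$ are singletons.
\end{lemma}

\begin{proof}
Every switch of $I$ meets $H$. Removing $H$ from $I$ leaves at most $3g+1$
intervals, which we call stretches. Three consecutive positions on which $\tau$
is not monotone form a switch, so $\tau$ is monotone on each stretch. Moreover,
\begin{equation}\label{eq:between}
  \text{if $i<j$ lie in one stretch, $o<i$ and $o\notin H$, then $\tau_o$ is
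  not between $\tau_i$ and $\tau_j$.}
\end{equation}
Otherwise $o$ would form a switch with two consecutive positions in $[i,j]$.

The values $\tau_h$, $h\in H$, divide the remaining values into at most $3g+1$
bands. Cut each stretch into pieces according to the band of its values.
By~\eqref{eq:between} these pieces are plain. If a piece is neither the first
nor the last of its stretch then its whole band lies between two values of the
stretch. Again by~\eqref{eq:between}, no earlier stretch has a value in this
band. Each band thus contains at most one such inner piece. Altogether there
are at most $3(3g+1)$ pieces, to which we add at most $3g$ singletons.
\end{proof}

The two lemmas lead to a statement about the patterns of an arbitrary
permutation.

\begin{proposition}\label{prop:thin}
Let $\tau\in\bS_n$, let $d\ge1$ be an integer, and let $A$ be uniformly
distributed on the subsets of $[n]$. Then $\tau_A$ is $3000d$-determined with
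probability at least $1-n^22^{-d}$.
\end{proposition}

\begin{proof}
Let $g=24d$, $b=12g+3$ and $m=2b+3d+4$, so that
$2m+6b+5=2886d+43\le3000d$. Fix $p\in[n]$, put $t=\#(A\cap[p])$, and let $u$
consist of the first $t$ terms of $r(\tau_A)$. By Lemma~\ref{lem:crit2} and a
union bound over $p$ it suffices to show that, with probability at least
$1-n2^{-d}$, either $t=0$ or $t$ is $(m,b)$-exposed.

If $[p]$ does not have $g$ disjoint switches then $(0,t]$ is a union of at most
$b$ runs by Lemma~\ref{lem:switch}, and we are done. Otherwise let $p_0$ be the
largest integer for which $I=(p_0,p]$ has $g$ disjoint switches, and fix such a
family. It is maximal, since $g+1$ disjoint switches of $I$ would include $g$
switches of $(p_0+1,p]$. Take the partition of $I$ from
Lemma~\ref{lem:switch}, and put $s=\#(A\cap[p_0])$.

Call a switch $(a,a+1,o)$ of the family \emph{active} if $A$ contains $o$ and
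exactly one element of the pair $\{a,a+1\}$. These events are independent and
have probability $1/4$. By Chernoff's bound at least $3d$ switches are active,
except with probability $e^{-3d/4}<2^{-d}$. Assume that this is the case.
Condition on the set of active switches and on the part of $A$ outside their
pairs. The choices within these pairs, listed from left to right, are then
independent fair bits $\xi_1,\xi_2,\ldots$. The following objects do not depend
on the bits: the numbers $s$ and $t$, the terms $u_1,\ldots,u_s$, the position
$t_l$ in $\tau_A$ of the element chosen from the $l$th pair, and the partition
of $(s,t]$ into at most $b$ runs that is induced by the partition of $I$. Let
$T$ be the set of all $i\in[s+3,t]$ that are first or second in their run. Then
$\#T\le2b$, and $\delta_i(u)=0$ for $i\in[s+3,t]\setminus T$.

For the $l$th active switch put $j_l=t_l$ if $o<a$, and $j_l=t_l+1$ if $o=a+2$.
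As the switches are disjoint we have $j_l<t_{l+1}$, so that
$u_1,\ldots,u_{j_l}$ depend on $\xi_1,\ldots,\xi_l$ only. Suppose that we
change $\xi_l$ from the element with the lower value to the one with the higher
value. This leaves $u_i$ unchanged for $i<t_l$ and does not decrease $u_{t_l}$.
If $o<a$ then $u_{t_l}$ increases strictly. If $o=a+2$ then $u_{t_l+1}$
decreases by one. In both cases $\delta_{j_l}(u)$ changes, provided that
$j_l\ge3$.

Let $J=\{j_3,j_6,\ldots,j_{3d}\}$. Its elements are at least $s+3$, they have
mutual distances at least~$3$, and each is a singleton of the partition. Hence
$J\subset T$. Condition also on all bits other than
$\eta_l:=\xi_{3l}$, $l\in[d]$. We are left with equally likely sequences
$u^\eta$, $\eta\in\{0,1\}^d$. For a fixed $\eta$ let $\kappa_l$ be the value of
$\delta_{j_{3l}}$ that results if only $\eta_l$ is changed. The product
\[
  \prod_{l=1}^d\bigl(\delta_{j_{3l}}(u)-\kappa_l\bigr)
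\]
is non-zero at $u^\eta$. It vanishes at $u^{\eta'}$ for $\eta'\ne\eta$, by the
factor that belongs to the first $l$ with $\eta'_l\ne\eta_l$. Expanding the
product and applying Lemma~\ref{lem:parts} to the subsets of $J$, we see that
on these sequences it is a linear function of $\bfS_m(u;0,t)$. The $2^d$
vectors $\bfS_m(u^\eta;0,t)$ are therefore linearly independent. The span
in~\eqref{eq:exposed} does not depend on $\eta$, so it contains at most
$s\le n-1$ of them. The total failure probability for $p$ is thus at most
$2^{-d}+(n-1)2^{-d}$.
\end{proof}

The main result now follows by doubling the sample.

\begin{theorem}\label{thm:all}
For all $n,k\ge1$ and all copulas $C$,
\[
  \rho_n(k,C)\le16\,n^{5/2}\,2^{-k/3000}.
\]
\end{theorem}

\begin{proof}
We may assume that $d=\lfloor k/3000\rfloor\ge1$. Apply
Proposition~\ref{prop:thin} conditionally on $\tau=\Pi_{2n}$, with
$A\subset[2n]$ independent of the sample. Given $\#A=n$, the selected
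observations form a uniformly chosen subsample of size $n$, so that $\tau_A$
has the distribution of $\Pi_n$. Since
$P(\#A=n)=\binom{2n}n4^{-n}\ge1/(2\sqrt n)$, we obtain
$\rho_n(k,C)\le2\sqrt n\,(2n)^2\,2^{-d}$.
\end{proof}

\begin{remark}
For observations in $\bR^p$ with continuous marginals, the $p-1$ permutations
that connect the first coordinate with the others determine all ranks, up to
the numbering of the observations. By Theorem~\ref{thm:all} and a union bound,
the bivariate pattern frequencies of length $O(\log(np))$ thus determine the
full multivariate rank structure with high probability.\brend
\end{remark}

\section{Efficiencies}\label{sec:eff}

We first draw the consequences of Theorem~\ref{thm:all} for tests. We then show
that shorter patterns may miss a dependence completely, and we combine the two
directions in Theorem~\ref{thm:lecam}.

\subsection{Patterns of logarithmic length}\label{subsec:long}

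\begin{corollary}\label{cor:tests}
Let $k_n=\lceil12000\log_2n\rceil$, $n\ge2$.

\emph{(a)} For every rank test $\varphi_n$ there is a test
$\tilde\varphi_n\le\varphi_n$, based on patterns of length $k_n$, such that
\[
  \sup_{C\in\cC}E_C(\varphi_n-\tilde\varphi_n)\le16\,n^{-3/2}.
\]

\emph{(b)} For every sequence of statistics $T_n=T_n(\Pi_n)$ there are
functions $\tilde T_n$ of $\bfN_{k_n}(\Pi_n)$ with the following property.
Under each $C\in\cC$, almost surely for all large $n$, the level attained by
$\tilde T_n$ is at most the level attained by $T_n$.
\end{corollary}

\begin{proof}
Put $\tilde\varphi_n=\varphi_n$ and $\tilde T_n=T_n$ if $\Pi_n$ is
$k_n$-determined, and $\tilde\varphi_n=0$ and $\tilde T_n=\min_{\bS_n}T_n$
otherwise. These are functions of the profile, and (a) follows from
Theorem~\ref{thm:all}. As $\tilde T_n\le T_n$, the upper tail probabilities
under the hypothesis do not increase. By the Borel--Cantelli lemma,
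$\tilde T_n=T_n$ almost surely for all large $n$.
\end{proof}

Thus the level is kept exactly, the limiting power is kept along every sequence
of alternatives, and the Bahadur slope does not decrease.

\begin{example}
Let $I(C)\in[0,\infty]$ be the Kullback--Leibler divergence of $C$ from
$C\ind$. No test of independence has a Bahadur slope greater than $2I(C)$;
see~\cite{Ragha}. Following the classical approach in~\cite{Hoeffding65}, let
$m=m_n\to\infty$ be powers of two with $m^2\log n=o(n)$. Let $T_n$ be the
mutual information of the $m\times m$ table obtained by sorting the points
$(i/n,\Pi_{n,i}/n)$ into equal squares. Under independence the probability of a
table is its multinomial coefficient, divided by those of its two margins. This
is at most $(n+1)^{2m}e^{-nT_n}$, so that
\[
  P_{C\ind}(T_n\ge x)\le(n+1)^{m^2+2m}e^{-nx}.
\]
Coarsening a table does not increase the mutual information, and every fixed
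dyadic table converges. Hence $\liminf T_n\ge I(C)$ almost surely under $C$. By
Corollary~\ref{cor:tests}, the pattern-based statistics $\tilde T_n$ have the
optimal slope $2I(C)$ at every dependent copula.

For densities $1+\theta q$ with bounded $q$ this slope is
$\theta^2\|q\|_2^2+o(\theta^2)$. Each of the six tests in~\cite{BG1} reaches
this local value only if $q$ lies in the leading eigenspace of its
operator.\brend
\end{example}

\subsection{Shorter patterns}\label{subsec:short}

A statistic with few values cannot be informative in many directions. This
principle is well known from inference under communication
constraints~\cite{ACT,BHO}. We need a version for one statistic of the whole
sample.

Let $P$ be a probability measure and let $E_1,\ldots,E_d$ be a partition of its
sample space into cells of probability $1/d$. Let $\psi$ be a function with
values $\pm1$ that integrates to zero over each cell. For
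$\omega\in\{-1,1\}^d$ put $q_\omega=\omega_a\psi$ on $E_a$, and let $P_\omega$
have $P$-density $1+\theta q_\omega$, where $\theta=\lambda n^{-1/2}$. Here
$\lambda>0$ is fixed and $n>\lambda^2$; all other objects may depend on $n$.

\begin{lemma}\label{lem:info}
Let $S$ be a statistic of $n$ independent observations that takes at most $e^B$
values, with $B\ge1$. If $B/d\to0$ and $(d\log n)/n\to0$ then
\[
  \min_\omega\|\cL_{P_\omega}(S)-\cL_P(S)\|\tv\to0 .
\]
\end{lemma}

\begin{proof}
The vector $(a_1,\ldots,a_n)$ of the cells that contain the observations has
the same distribution under $P$ and under all $P_\omega$. With probability at
least $1-de^{-n/(3d)}\to1$, all cell counts $n_a$ are at most $2n/d$. It is
enough to show that, conditionally on such a vector and uniformly in it, the
average over $\omega$ of the total variation distance tends to zero.

Let $\mu$ be the conditional distribution of the sample under $P$. The signs
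$\psi(z_i)$ are independent and fair under $\mu$, and the conditional
distribution under $P_\omega$ has $\mu$-density
$L_\omega(z)=\prod_i(1+\theta\omega_{a_i}\psi(z_i))$. Let
$K(z,z')=\ave_\omega L_\omega(z)L_\omega(z')$ and $p=\lceil\sqrt{Bd}\,\rceil$.
With $\tanh h=\theta$ we have $1\pm\theta=e^{\pm h}/\cosh h$. If $\Sigma$
denotes a sum of $p$ independent fair signs then
\[
  \int K^p\,d\mu^2
  =\ave_{\omega^1,\ldots,\omega^p}
   \Bigl(\int\prod_{l=1}^pL_{\omega^l}\,d\mu\Bigr)^2
  =\prod_{a=1}^dE\biggl[\Bigl(\frac{\cosh(h\Sigma)}{\cosh^ph}\Bigr)^{2n_a}\biggr].
\]
We use $x^2/2-x^4/12\le\log\cosh x\le x^2/2$ and the sub-Gaussian bound
\[
  E\exp(x\Sigma^2/p)\le(1-2x)^{-1/2}\le\exp(x+2x^2),\qquad0\le x\le1/4 .
\]
The latter applies with $x=n_ah^2p=O(p/d)\to0$. The logarithm of the $a$th
factor is then at most $2n_a^2h^4p^2+pn_ah^4/6\le3n_a^2h^4p^2$. Since
$\sum_an_a^2\le2n^2/d$ and $nh^2\to\lambda^2$, it follows that
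\[
  \log\|K\|_p\le6pn^2h^4/d\to0 .
\]
Let $\chi^2_\omega$ be the chi-squared divergence of the conditional
distribution of $S$ under $P_\omega$ from that under $P$. Summing over the
level sets $A$ of $S$ with $\mu(A)>0$, and using H\"older's inequality twice,
we get
\[
  1+\ave_\omega\chi_\omega^2=\sum_A\frac1{\mu(A)}\int_{A\times A}K\,d\mu^2
  \le\|K\|_p\sum_A\mu(A)^{1-2/p}\le\|K\|_p\,e^{2B/p}\to1 .
\]
As the total variation distance is at most $(\chi^2_\omega)^{1/2}$, this proves
the lemma.
\end{proof}

In this setting the likelihood ratio is an increasing function of
$T_n^*=n^{-1/2}\sum_iq_\omega(Z_i)$. This statistic is asymptotically $N(0,1)$
under $P$ and $N(\lambda,1)$ under $P_\omega$. The second moment of the
likelihood ratio is at most $e^{\lambda^2}$, so the alternatives are
contiguous. Any statistic $T_n$ with $T_n-T_n^*\to0$ in $P$-probability
therefore has the same two limits.

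\begin{theorem}\label{thm:short}
Let $0<\epsilon<1$, $\lambda>0$ and $k_n\le(1-\epsilon)\ell_n$. Then there are
copulas $C_n$ with densities $1+\lambda n^{-1/2}q_n$, $|q_n|\equiv1$, such that
the following holds.

\emph{(a)} For all tests $\varphi_n$ based on patterns of length $k_n$ we have
$E_{C_n}\varphi_n-E_{C\ind}\varphi_n\to0$.

\emph{(b)} There are linear rank statistics that are asymptotically $N(0,1)$
under $C\ind$ and $N(\lambda,1)$ under $C_n$. The associated tests are
asymptotically most powerful against $C_n$.
\end{theorem}

\begin{proof}
Let $P$ be the uniform distribution on the unit square and
$m=\lfloor n^{1/2-\epsilon/4}\rfloor$. Take the $d=m^2$ grid squares of side
$1/m$ as cells, and let
$\psi(x,y)=(-1)^{\lfloor2mx\rfloor+\lfloor2my\rfloor}$. Each $q_\omega$
integrates to zero in either variable, so $P_\omega$ has uniform marginals.
By~\eqref{eq:count}, Lemma~\ref{lem:info} applies to $S=\bfN_{k_n}(\Pi_n)$.
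With $q_n=q_\omega$ for a minimizing $\omega$ we obtain (a).

For (b) we project $T_n^*$ on the ranks, as is usual for linear rank
statistics. All expectations refer to $P$. With $X_{(i)}$, $Y_{(j)}$ the order
statistics and $c_{ij}=Eq_n(X_{(i)},Y_{(j)})$ we have
\[
  T_n:=E[T_n^*\mid\Pi_n]=n^{-1/2}\sum_{i=1}^nc_{i,\Pi_{n,i}} .
\]
The row and column sums of $(c_{ij})$ vanish, hence
$ET_n^2=\sum_{i,j}c_{ij}^2/(n(n-1))$. For all but $o(n)$ indices $i$ the mean
$i/(n+1)$ of the $i$th order statistic has distance at least
$n^{-1/2+\epsilon/8}$ from the multiples of $1/(2m)$. Its variance is at most
$1/n$. By Chebyshev's inequality it then leaves the grid interval of its mean
with probability at most $n^{-\epsilon/4}$. As $q_n$ is constant on the grid
squares of side $1/(2m)$, it follows that $|c_{ij}|\ge1-4n^{-\epsilon/4}$ for
all but $o(n^2)$ pairs. Thus $E(T_n^*-T_n)^2=1-ET_n^2\to0$.
\end{proof}

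We can now identify the order of the critical length for both models.

\begin{theorem}\label{thm:lecam}
Let $0<\epsilon<1$ and $M>1$.

\emph{(a)} If $k_n\ge(4+\epsilon)\ell_n$ then $\Delta_n(k_n,\cC_M)\to0$. If
$k_n\le(1-\epsilon)\ell_n$ then $\liminf\Delta_n(k_n,\cC_M)\ge1/2$.

\emph{(b)} If $k_n\ge12000\log_2n$ then $\Delta_n(k_n,\cC)\le16\,n^{-3/2}$. If
$k_n\le\frac12(1-\epsilon)\log_2n$ then $\liminf\Delta_n(k_n,\cC)\ge1/2$.
\end{theorem}

\begin{proof}
The upper bounds follow from~\eqref{eq:upper} and
Theorems~\ref{thm:bounded} and~\ref{thm:all}. For the lower bound in (a) we
apply~\eqref{eq:lower} to $C\ind$ and the copulas $C_n$ of
Theorem~\ref{thm:short}, which belong to $\cC_M$ for large $n$. With $\Phi$ the
standard normal distribution function this gives
$2\liminf\Delta_n(k_n,\cC_M)\ge2\Phi(\lambda/2)-1$. Now let $\lambda\to\infty$.

For the lower bound in (b) let $P$ be the distribution of $((Y+\beta)/2,Y)$,
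where $Y$ is uniform on $[0,1]$ and $\beta$ is an independent fair bit. Take
$d=\lfloor n^{1/2-\epsilon/4}\rfloor$ horizontal strips of equal height as
cells, and let $\psi(x,y)$ be the sign of $x-1/2$. Each $P_\omega$ has
continuous marginals, so its copula generates the same distribution of $\Pi_n$.
Under these distributions $\Pi_n$ and all its patterns have at most one
descent. There are at most $2^k$ such patterns of length $k=k_n$, so the
profile takes at most $(n^k+1)^{2^k}\le\exp(n^{1/2-\epsilon/2+o(1)})$ values.
By Lemma~\ref{lem:info} we can choose $\omega$ such that the last term
in~\eqref{eq:lower} tends to zero.

Write $q_\omega(x,y)=w(y)\psi(x,y)$, and let $\zeta_j$ be the value of $\psi$
at the observation with the $j$th smallest $Y$-value. Under $P$ the $\zeta_j$
are independent fair signs, independent of the $Y$-values. For
$T_n=n^{-1/2}\sum_j\zeta_jEw(Y_{(j)})$ we thus have
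\[
  E(T_n^*-T_n)^2=\frac1n\sum_{j=1}^n\operatorname{var}\,w(Y_{(j)})\to0,
\]
by the estimate for order statistics in the preceding proof. If $\Pi_n$ has a
descent then the values up to this descent are exactly the $j$ with
$\zeta_j=-1$. Hence $T_n$ is a function of $\Pi_n$ unless $\Pi_n$ is the
identity, which has $P$-probability $(n+1)2^{-n}$. The first term on the right
of~\eqref{eq:lower} is therefore at least $2\Phi(\lambda/2)-1-o(1)$, and we
conclude as before.
\end{proof}

\section{Implementation aspects and open questions}\label{sec:impl}

In the situation of Lemma~\ref{lem:crit1} the permutation can be computed from
its profile by linear algebra. For a spanning family $(f_a)$ of $\cR_m$ the
matrices $G$, $G'$ and $G''$ with entries $\sum_tf_af_b$, $\sum_ttf_af_b$ and
$\sum_t\pi_tf_af_b$ are linear functions of the profile. Restrict them to $n$
indices for which $G$ is invertible. Then $G^{-1}G'$ and $G^{-1}G''$ are
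simultaneously diagonalizable, and their joint eigenvalues are the points
$(t,\pi_t)$. With the length $(4+o(1))\ell_n$ of Theorem~\ref{thm:bounded}, the
profile has $n^{4+o(1)}$ components.

Our results concern the information contained in exact pattern counts. They do
not cover Monte Carlo approximations of the counts, and the tests in
Corollary~\ref{cor:tests} are in general not linear in the frequencies. We have
determined the orders of the critical lengths but not their leading constants.
The constant in Theorem~\ref{thm:all} has not been optimized and is too large
to guide practice. For bounded densities it remains open whether there is a
sharp threshold $c\,\ell_n$; if so, then $1\le c\le4$.

\begin{thebibliography}{99}

\bibitem{ACT} J.~Acharya, C.~L. Canonne and H.~Tyagi.
Inference under information constraints I: Lower bounds from chi-square
contraction. \emph{IEEE Trans. Inform. Theory} 66 (2020).

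\bibitem{BG1} L.~Baringhaus and R.~Gr\"ubel.
Efficiency of pattern-based independence test. arXiv:2605.12296 (2026).

\bibitem{BG2} L.~Baringhaus and R.~Gr\"ubel.
Pattern-based tests for two-dimensional copulas. arXiv:2605.13710 (2026).

\bibitem{BHO} L.~P. Barnes, Y.~Han and A.~\"Ozg\"ur.
Lower bounds for learning distributions under communication constraints via
Fisher information. \emph{J. Mach. Learn. Res.} 21 (2020).

\bibitem{BLL} G.~Beniamini, N.~Lavee and N.~Linial.
How balanced can permutations be? arXiv:2306.16954 (2023).

\bibitem{BD} W.~Bergsma and A.~Dassios.
A consistent test of independence based on a sign covariance related to
Kendall's tau. \emph{Bernoulli} 20 (2014).

\bibitem{Chan} T.~F.~N. Chan, D.~Kr\'al', J.~A. Noel, Y.~Pehova,
M.~Sharifzadeh and J.~Volec.
Characterization of quasirandom permutations by a pattern sum.
\emph{Random Structures Algorithms} 57 (2020).

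\bibitem{CDN} G.~Crudele, P.~Dukes and J.~A. Noel.
Six permutation patterns force quasirandomness.
\emph{Discrete Anal.} (2024), Paper No.~8.

\bibitem{DET} J.~Diehl, K.~Ebrahimi-Fard and N.~Tapia.
Time-warping invariants of multidimensional time series.
\emph{Acta Appl. Math.} 170 (2020).

\bibitem{DS} M.~Dud\'ik and L.~J. Schulman.
Reconstruction from subsequences. \emph{J. Combin. Theory Ser. A} 103 (2003).

\bibitem{Hoeffding} W.~Hoeffding.
A non-parametric test of independence. \emph{Ann. Math. Statist.} 19 (1948).

\bibitem{Hoeffding65} W.~Hoeffding.
Asymptotically optimal tests for multinomial distributions.
\emph{Ann. Math. Statist.} 36 (1965).

\bibitem{Hopp} C.~Hoppen, Y.~Kohayakawa, C.~G. Moreira, B.~R\'ath and
R.~M. Sampaio.
Limits of permutation sequences. \emph{J. Combin. Theory Ser. B} 103 (2013).

\bibitem{KP} D.~Kr\'al' and O.~Pikhurko.
Quasirandom permutations are characterized by 4-point densities.
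\emph{Geom. Funct. Anal.} 23 (2013).

\bibitem{KR} I.~Krasikov and Y.~Roditty.
On a reconstruction problem for sequences.
\emph{J. Combin. Theory Ser. A} 77 (1997).

\bibitem{LeCam} L.~Le Cam.
\emph{Asymptotic Methods in Statistical Decision Theory.} Springer, 1986.

\bibitem{MZZ} Y.~Ma, W.~Zhong and X.~Zhang.
Improvements on permutation reconstruction from minors.
arXiv:2411.12718 (2024).

\bibitem{Odlyzko} A.~M. Odlyzko.
On subspaces spanned by random selections of $\pm1$ vectors.
\emph{J. Combin. Theory Ser. A} 47 (1988).

\bibitem{Ragha} M.~Raghavachari.
On a theorem of Bahadur on the rate of convergence of test statistics.
\emph{Ann. Math. Statist.} 41 (1970).

\bibitem{Yana} T.~Yanagimoto.
On measures of association and a related problem.
\emph{Ann. Inst. Statist. Math.} 22 (1970).

\end{thebibliography}

\end{document}
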